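# Two-dimensional dissipative maps at chaos threshold: Exact entropic indices and relaxation at finite graining

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sensitivity, attractor geometry and relaxation of the strongly dissipative Hénon map at the edge of chaos are determined rigorously. The sensitivity index is $q_{sen}=1-\ln2/\ln\alpha$. The attractor has the same Hausdorff dimension $d$ and the same generalized dimensions as the Feigenbaum attractor, although the two are not smoothly equivalent. On a grid of mesh $1/W$, a uniform ensemble occupies $W^{d}+Wt^{-\gamma_0}$ cells at time $t$, up to a factor $W^{o(1)}$, with $\gamma_0$ universal. A similar law holds for the nonextensive entropy of the time-averaged ensemble. The limiting relaxation index lies in $(2.19,2.36)$ for the occupied volume and in $(2.51,2.75)$ for the $q_{sen}$-entropy. Neither equals the numerical estimate $2.41$.

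*Keywords:* nonextensive thermostatistics, dynamical systems, two-dimensional maps, renormalization

## 1. Introduction

At the accumulation of period doublings, dissipative maps obey power laws instead of exponential ones. Two approaches describe these laws in terms of the entropy

$$S_q=\frac{1-\sum_ip_i^q}{q-1}.$$

The sensitivity-based approach writes the envelope of the separation of nearby orbits as $t^{1/(1-q_{sen})}$ [1]. For the logistic map, $q_{sen}=0.2445\ldots$ is tied to the ends of the multifractal spectrum [2] and follows from renormalization [3].

The relaxation-based approach writes the decay of the volume occupied by an ensemble as $t^{-1/(q_{rel}-1)}$ [4]. Simulations gave $q_{rel}\approx2.41$. A variant based on $S_{q_{sen}}$ suggested that a graining-dependent index approaches this value as $W^{-q_{sen}}$ [5].

The Hénon map was studied numerically by Tirnakli [6] and by Borges and Tirnakli [7,8]. They found the same two indices, and approximately the same scaling law when $W$ counts cells along the $x$ axis. For the logistic map, Grassberger [9], building on [10], gave a scaling argument that the volume decays with exponent $0.800138\ldots$, rather than the measured $0.71$. We know of no proof of the relaxation law in either dimension.

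The passage to two dimensions is delicate. De Carvalho, Lyubich and Martens [11] showed that Hénon attractors are not rigid and lie on no smooth curve. Their geometry is unbounded for almost every small Jacobian [12]. Lyubich and Martens [13] proved that the dimension of the invariant *measure* is nevertheless universal. The dimension of the attractor itself was, as far as we know, undetermined. As we recall it, the problem list of [11] asks whether it depends only on the average Jacobian (a question credited to Avila), and whether conjugacies between these attractors are always Hölder.

We answer both questions, prove the value of $q_{sen}$, and obtain the relaxation law jointly in time and graining. Several ingredients are borrowed. Treating logarithmically many renormalization levels by crude estimates is an idea of [13]. The cutting of curves in Lemma 4 is the method of standard pairs [14]. Area arguments were used by Ou [15] to pass the folds of these maps.

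A comment on notation is needed. Our $W$ is the number of cells per unit length, essentially the $W_x$ of [8], so the full partition has about $W^2$ cells. Positive constants $C,c$ may depend on the map and on $q$, and may change from line to line. The symbol $\asymp$ denotes equality up to such constants.

## 2. Sensitivity and relaxation for strongly dissipative maps

### 2.1. The maps and the results

After rescaling $y$, the Hénon map is

$$F(x,y)=(1-ax^2+by,\;x).$$

We take $b\ne0$ small and $a=a_c(b)$, the accumulation of period doublings. The phase space is a square $D$ with $F(D)\subset D$, such as $[-1.05,1.05]^2$. The Cantor attractor is $\mathcal O$, and its invariant probability measure is $\mu$. The proofs use only properties (R1)–(R3) below. They apply equally to the strongly dissipative, infinitely renormalizable Hénon-like diffeomorphisms of [11].

Let $g$ be the Feigenbaum function, with $g(0)=1$ and $g(g(x))=-\sigma g(\alpha x)$, where $\alpha=1/\sigma=2.5029\ldots$ Lanford's estimates [16] give

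$$g(x)=1-1.5276x^2+0.1048x^4+0.0267x^6-0.0035x^8+\cdots.$$

We use the following consequences. The function $g$ is even and concave near $[-1,1]$, and

$$g(1)=-\sigma,\qquad g'(1)=-\alpha,\qquad |g'(\sigma)|>1,\qquad |g'(g(\sigma))|>2.$$

The last two derivatives have moduli about $1.19$ and $2.10$.

The attractor of $g$ is the limit set of the contractions [17,18]

$$h_0(x)=g^{-1}(-\sigma x),\qquad h_1(x)=-\sigma x,$$

where $g^{-1}$ inverts the decreasing branch. On $[-\sigma,1]$ we have $\sigma^2\le|h_0'|\le\sigma/2$. Fix a small $\eta>0$ and put $U=[-\sigma-3\eta,1+\eta]$. Then $g,h_0,h_1$ map $U$ into its interior, and $h_0(U)\cap h_1(U)=\emptyset$.

For a binary word $w=w_1\ldots w_n$, let $h_w=h_{w_1}\circ\cdots\circ h_{w_n}$ and $\ell_w=|h_w(U)|$. Bounded distortion gives

$$|h_w'|\asymp\ell_w,\qquad \ell_{ww'}\asymp\ell_w\ell_{w'},\qquad c\sigma^{2|w|}\le\ell_w\le C\sigma^{|w|}.\tag{1}$$

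The pressure

$$P(s)=\lim_{n\to\infty}\frac1n\log_2\sum_{|w|=n}\ell_w^s$$

is convex and strictly decreasing, with $P(0)=1$ and $P(1)<0$. Define

$$P(s_q)=q,\qquad d=s_0,\qquad \gamma_q=q-P(1-q).$$

Then $d=0.538045\ldots$ is the dimension of the Feigenbaum attractor [18]. For $0\le q<1$, convexity gives $\gamma_q>0$, and hence $0<s_q<1-q$.

**Theorem 1 (sensitivity).** *For $T\ge1$,*

$$\max_{t\le T}\,\max_{z\in\mathcal O}\|DF^t(z)\|\asymp T^{\log_2\alpha}.$$

*At one point of $\mathcal O$, $|\partial x_t/\partial x_0|\asymp t^{\log_2\alpha}$ along $t=2^n-1$. Thus $q_{sen}=1-\ln2/\ln\alpha$.*

**Theorem 2 (geometry).** *The natural conjugacy from $\mathcal O$ to the attractor of $g$ is Hölder with every exponent below $1$, and its inverse is $\frac12$-Hölder. The Hausdorff and box dimensions of $\mathcal O$ equal $d$. For every real $q$,*

$$\int\mu\big(\mathrm{Ball}(z,1/W)\big)^{q-1}d\mu(z)=W^{s_q}(\ln W)^{O(1)}.$$

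The generalized dimensions are therefore $D_q=s_q/(1-q)$ for $q\neq1$, independently of $b$. The bounds in (1) are attained, up to constants, by the words $0^n$ and $1^n$. Hence

$$1/D_{+\infty}-1/D_{-\infty}=\log_2\alpha=1/(1-q_{sen}),$$

which proves the Lyra–Tsallis relation [2] for the Hénon map. The exponent $\frac12$ is optimal by [11].

For relaxation, start from the uniform distribution on $D$. We use either squares of side $1/W$ or vertical strips of width $1/W$. The strips represent the logistic subspace of [8]. Write $X\approx Y$ when $|\ln(X/Y)|\le C(\ln\ln W)^2$.

**Theorem 3 (relaxation).** *Let $W$ be large and $t\ge\exp((\ln\ln W)^3)$.*

*(a) Take $N$ independent initial points, with $W^2\le N\le\exp((\ln W)^2)$. The expected number of occupied squares at time $t$ satisfies*

$$W_{occ}(t)\approx W^{d}+W\,t^{-\gamma_0}.$$

*(b) Let $\bar p_i$ be the probability of cell $i$, averaged over the times in $[t,2t)$. For $0<q<1$, and for both squares and strips,*

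$$1+(1-q)S_q=\sum_i\bar p_i^{\,q}\approx W^{s_q}+W^{1-q}\,t^{-\gamma_q}.$$

The graining thus ends the power law at the crossover time $W^{\kappa_q}$, where $\kappa_q=(1-q-s_q)/\gamma_q$. Fix $0<\kappa<\kappa'<\kappa_q$, and define $q_{rel}(W)$ from the log-log slope between the times $W^\kappa$ and $W^{\kappa'}$. Theorem 3 gives

$$q_{rel}(W)=1+\frac1{\gamma_q}+O\!\left(\frac{(\ln\ln W)^2}{\ln W}\right),\tag{2}$$

where $q=0$ stands for the occupied volume. Subtracting a late-time value of the entropy does not affect (2), since that value is smaller by a power of $W$.

The bounds on $h_0'$ imply, for $s>0$,

$$\sigma^s+\sigma^{2s}\le2^{P(s)}\le\sigma^s(1+2^{-s}).$$

Taking $s=1$, and then $s=1-q_{sen}$ (for which $\sigma^s=1/2$), gives the following ranges.

| Observable | Decay exponent | $q_{rel}(\infty)$ |
|---|---|---|
| Occupied volume | $0.738<\gamma_0<0.839$ | between $2.19$ and $2.36$ |
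| Averaged $q_{sen}$-entropy | $0.573<\gamma_{q_{sen}}<0.660$ | between $2.51$ and $2.75$ |

The exponent $\gamma_0$ is the one evaluated numerically in [9]. That value gives $q_{rel}=2.2498$ for the volume.

### 2.2. Reduction to one dimension

We use the renormalization theory of [11, §§3–5], normalized so that the fixed point is $(g(x),x)$. Its analytic construction does not involve the sign of $b$. Norms in the plane are maximum norms.

**(R1)** There are maps $F_j(x,y)=(\phi_j(x,y),x)$, with $F_0=F$, and affine maps $\Lambda_j$ of the line, with the following property. Define $\psi_{j,0}$ on the branch near the critical value by

$$\psi_{j,0}^{-1}(x,y)=(\Lambda_j\phi_j(x,y),\Lambda_jy).$$

Then $F_j^2\psi_{j,0}=\psi_{j,0}F_{j+1}$. We put $\psi_{j,1}=F_j\psi_{j,0}$.

**(R2)** There are unimodal maps $f_j$ and numbers $\delta,\rho<1$ such that, in $C^2$ near $[-\sigma,1]^2$,

$$\phi_j=f_j+O(\delta_j),\qquad f_j=g+O(\rho^j),\qquad \Lambda_j(x)=-\alpha x+O(\rho^j),$$

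where $\delta_j=\delta^{2^j}$.

Fix a large level $K$. For $j\ge K$, the maps $F_j,\psi_{j,0},\psi_{j,1}$ send $B=U\times U$ into itself. Write

$$\Psi^j_w=\psi_{j,w_1}\psi_{j+1,w_2}\cdots,\qquad \Psi_w=\Psi_w^0,\qquad p(w)=\sum_iw_i2^{i-1}.$$

For $|w|=m$, (R1) gives

$$\Psi^j_w=F_j^{p(w)}\Psi^j_{0^m},\qquad F_j^{2^m}\Psi_w^j=\Psi_w^jF_{j+m}.\tag{3}$$

For $j\ge K$ the sets $T_j=\bigcup_{|w|=j}\Psi_w(B)$ are forward invariant, and they decrease to $\mathcal O$. Points of $\mathcal O$ are coded by infinite words, and $\mu$ is the fair Bernoulli measure. The same holds for the attractor $\mathcal O_j$ of $F_j$.

**(R3)** The nonwandering set of $F|_D$ lies in the union of finitely many hyperbolic saddle cycles and the set $F^{-2^K}(\operatorname{int}T_K)$.

For fixed $K$ and small $b$, (R3) follows by perturbation. At $b=0$ the chain recurrent set consists of the Cantor set and hyperbolic cycles of periods $2^j$. Apart from finitely many cycles, it enters $\operatorname{int}\Psi_{0^K}(B)$ in fewer than $2^K$ steps. The chain recurrent set is upper semicontinuous, and hyperbolic cycles persist as isolated invariant sets.

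Put $h_{j,1}=\Lambda_j^{-1}$ and $h_{j,0}=f_j^{-1}\Lambda_j^{-1}$. With errors in $C^1$,

$$\psi_{j,0}(x,y)=\big(h_{j,0}(x)+O(\delta_j),\,h_{j,1}(y)\big),\qquad \psi_{j,1}(x,y)=\big(h_{j,1}(x),\,h_{j,0}(x)+O(\delta_j)\big).\tag{4}$$

Hence $\|D\psi_{j,\cdot}\|\le\sigma(1+C\rho^j)$, and

$$\|D\Psi_w^j\|\le C\sigma^{|w|}.\tag{5}$$

Given a large depth $n$, let $k=k(n)$ be the least integer with $\delta_k\le e^{-An}$, where $A$ is a large fixed constant. Then $2^k\asymp n$, so factors $C^k$ are only powers of $n$. From level $k$ on, the map is effectively one-dimensional. Let $\pi$ denote projection on the $x$ axis.

**Lemma 1.** *Let $|w|\le2n$, $X=\pi\Psi_w^k$ and $I_w=X(B)$. Then $|\partial_xX|\asymp\ell_w$, $|\partial_yX|\le C\delta_k$ and $|I_w|\asymp\ell_w$. If two such words first differ after a common prefix $u$, their intervals are at distance at least $c\ell_u$.*

*Proof.* Let $X_j$ be the successive first coordinates in the composition $\Psi^k_w$. By (4) and (5),

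$$\partial_xX=\prod_jh_{j,\cdot}'(X_{j+1})+O(\delta_k),\qquad \partial_yX=O(\delta_k).$$

Because the maps contract, $X_j$ stays within $C\rho^j$ of the corresponding point for the unperturbed maps $h_0,h_1$. These errors are summable, so the product has modulus comparable to $\ell_w$. Also $\delta_k\ll\ell_w$ if $A$ is large.

For the last claim, $\pi\psi_{j,0}(B)$ and $\pi\psi_{j,1}(B)$ are a fixed distance apart. Apply the derivative estimates to $\pi\Psi^k_u$. ∎

For $|u|=k$, define $E_{u,w}=\Psi_uF_k\Psi^k_w(B)$. The set $F_k\Psi^k_w(B)$ lies within $C\delta_k$ of the arc $\{(f_k(x),x):x\in I_w\}$. By (5),

$$E_{u,w}\ \text{lies within}\ C\delta_k\ \text{of an arc of length at most}\ C\ell_w.\tag{6}$$

The inverse of $\Psi_u$ can have an enormous derivative. However, the one coordinate that we need can be recovered by iterating forward.

**Lemma 2.** *For $|u|=k$ and $\zeta,\zeta'\in B$,*

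$$|\pi\zeta-\pi\zeta'|\le C^k\,\|\Psi_u\zeta-\Psi_u\zeta'\|.$$

*Proof.* At level $j$, apply $G_j=\psi_{j,0}^{-1}$ if the current first letter is $0$, and $G_j=\psi_{j,0}^{-1}F_j$ if it is $1$. These choices depend only on $u$. The explicit formulas in (R1) show that the $G_j$ are uniformly Lipschitz.

The composition $G_{k-1}\cdots G_0$ gives the first entry into $\Psi_{0^k}(B)$, in the coordinates of level $k$. By (3), it sends $\Psi_u\zeta$ to $\zeta$ if $u=0^k$, and to $F_k\zeta$ otherwise. In both cases one coordinate of the image is $\pi\zeta$. ∎

Given the graining $W$, let $n\asymp\ln W$ be the least integer such that $\ell_w\le1/W$ for all $|w|\ge n$. Put $k=k(n)\asymp\ln\ln W$.

For $m\le n$, stop each infinite word when $\ell_w\le1/W$ first holds, or at length $m$ if that comes first. Let $\mathcal C_m$ be the set of resulting prefixes. All of them satisfy $W\ell_w\ge c$.

For each real $s$ there is a Gibbs measure [19] giving the cylinder $w$ a mass comparable to $\ell_w^s2^{-|w|P(s)}$. Therefore

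$$\sum_{w\in\mathcal C_m}\ell_w^s\,2^{-|w|P(s)}\asymp1.\tag{7}$$

**Lemma 3.** *For $0\le q<1$,*

$$Z_q(m):=\sum_{w\in\mathcal C_m}2^{-q|w|}(1+W\ell_w)^{1-q}\asymp W^{s_q}+W^{1-q}2^{-m\gamma_q}.$$

*Moreover, $Z_q(n)\asymp W^{s_q}$.*

*Proof.* A term with $W\ell_w\le1$ is comparable to $2^{-q|w|}(W\ell_w)^{s_q}$. By (7), such terms sum to at most $CW^{s_q}$, and for $m=n$ there are no others. The remaining terms have $|w|=m$ and sum to at most $CW^{1-q}2^{-qm+mP(1-q)}$.

Conversely, every term is at least $c\,2^{-q|w|}(W\ell_w)^{s_q}$, because $s_q<1-q$. Since $\gamma_q>0$, every term is also at least

$$W^{1-q}2^{-m\gamma_q}\,\ell_w^{1-q}2^{-|w|P(1-q)}.$$

Sum each of these bounds using (7). ∎

### 2.3. Sensitivity and the attractor

*Proof of Theorem 1.* Near a point of $\mathcal O_j$, and for $t\ge1$, we can write

$$F_j^t=\psi_{j,e}\,F_{j+1}^{t'}\,G_j,\qquad e\in\{0,1\},\quad t'\le t/2,$$

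with $G_j$ as in Lemma 2. Iterating gives $F^t=\Psi_wG_{m-1}\cdots G_0$, with $|w|=m\le1+\log_2t$.

As in Lemma 1, the $x$ coordinate of a point of $\mathcal O_j$ is within $C\rho^j$ of the point of the Feigenbaum attractor with the same code. We have $|g'|\le\alpha$ on $[-1,1]$. On $[-\sigma,\sigma^2]$ we also have $|(g\circ g)'(x)|=|g'(\alpha x)|\le\alpha$. Thus both forms of $G_j$ satisfy $\|DG_j\|\le\alpha^2(1+C\rho^j)$. By (5),

$$\|DF^t\|\le C\sigma^m\alpha^{2m}=C\alpha^m\le Ct^{\log_2\alpha}.$$

For the lower bound, take the point with code $000\ldots$ and use $F^{2^m-1}\Psi_{0^m}=\Psi_{1^m}$. By (4), each $\psi_{j,0}$ preserves the horizontal direction. At the points concerned it contracts that direction by $\sigma^2(1+O(\rho^j))$, because $h_0(1)=1$ and $|h_0'(1)|=\sigma^2$. On the other hand, $\pi\Psi_{1^m}$ is an affine function of $x$ with slope of modulus comparable to $\sigma^m$. Hence $|\partial x_{2^m-1}/\partial x_0|\asymp\sigma^m/\sigma^{2m}=\alpha^m$. ∎

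*Proof of Theorem 2.* Let the codes of $z,z'\in\mathcal O$ have longest common prefix $w$. The corresponding points for $g$ are at distance comparable to $\ell_w$. We claim that

$$c\,(1+|w|)^{-C}\ell_w\le\|z-z'\|\le C\sigma^{|w|}\le C\ell_w^{1/2}.\tag{8}$$

The upper bounds follow from (5) and (1). For the lower bound we may assume that $|w|$ is large. Write $w=uw'$ with $|u|=k(|w|)$, and write $z=\Psi_u\zeta$, $z'=\Psi_u\zeta'$. Lemma 1 gives $|\pi\zeta-\pi\zeta'|\ge c\ell_{w'}\ge c\ell_w$. Lemma 2 then loses only a power of $|w|$.

Since $\ell_w$ decreases exponentially, (8) proves both Hölder statements. They imply $\dim_H\mathcal O\ge d$.

Now take $n,k$ associated with $W$. The sets $E_{u,w}$ with $|u|=k$ and $w\in\mathcal C_n$ cover $\mathcal O$. By (6) their diameters are at most $C/W$, and by Lemma 3 there are at most $C2^kW^d$ of them. Thus the upper box dimension is at most $d$.

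Finally, let $\nu(z)$ be the length of the prefix of the code of $z$ that lies in $\mathcal C_n$. By (8) and (1), every point of $\mathcal O$ within $1/W$ of $z$ shares at least $\nu(z)-C\ln\ln W$ letters with it.

For a bound in the other direction, write $z=\Psi_uF_k\zeta$ with $\zeta\in\mathcal O_k$. Let $w$ be the prefix of the code of $\zeta$ of length $\nu(\zeta)+C$. By (6), $E_{u,w}$ lies in $\mathrm{Ball}(z,1/W)$, and it has measure at least $2^{-k-|w|}$. Together these bounds give

$$(\ln W)^{-C}2^{-\nu(\zeta)}\le\mu(\mathrm{Ball}(z,1/W))\le(\ln W)^C2^{-\nu(z)}.$$

Under $\mu$, the codes of both $z$ and $\zeta$ have the fair Bernoulli law. The integral in the theorem is therefore $\sum_{w\in\mathcal C_n}2^{-q|w|}$, up to a power of $\ln W$. By (7) this sum is comparable to $W^{s_q}$, for every real $q$. ∎

### 2.4. The approach to the attractor

For $j\ge K$, a *level-$j$ curve* is a graph $\{(\xi(y),y):y\in L\}$ over an interval $L\subset U$. Its *defect* is $\|\xi-f_j\|_{C^1(L)}$. The image under $F_j$ of a horizontal segment across $B$ is such a curve over $U$. It has defect $O(\delta_j)$, and the uniform law on the segment becomes the uniform law in $y$.

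Let $J=[-\sigma-\eta/10,\ \sigma^2+\eta/10]$. For $K$ large, every interval of length at most $\eta/10$ that meets $J$ lies in $h_{j,1}(U)$. There are two moves on curves of small defect.

- A *step* applies $F_j$ when $L\cap J=\emptyset$. Since $|\xi'|\ge c$, the image is a level-$j$ curve over $\xi(L)$, with defect $O(\delta_j)$.
- A *zoom* applies $\psi_{j,0}^{-1}$ when $L\subset h_{j,1}(U)$. The image is a level-$(j+1)$ curve over $\Lambda_jL$. A defect $\theta$ becomes at most $C(\theta+\delta_j)$, because $f_{j+1}=\Lambda_jf_j^2\Lambda_j^{-1}+O(\delta_j)$ in $C^1$.

The moves expand $y$. A zoom expands by about $\alpha$, and a step from $|y|\ge\sigma$ expands by at least about $|g'(\sigma)|>1$. Any other step starts from $\sigma^2<y<\sigma$ and lands near or to the right of $g(\sigma)$, so it is followed by another step. The pair expands by about $|g'(\alpha y)|\ge|g'(\sigma)|$. Hence there is $\lambda>1$ such that

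$$r\ \text{consecutive moves multiply}\ |dy|\ \text{by at least}\ c\lambda^r.\tag{9}$$

On a curve, consider the points whose first $r$ iterates under $F_j$ have $y\notin J$. After one step, $y$ exceeds $1$ by at most a small error. After two or more steps, $y$ therefore cannot lie to the left of $J$. These points consequently form at most four intervals, and the $r$ steps are monotone on each. By (9),

$$\text{these points have total}\ y\text{-length at most}\ Ce^{-cr}.\tag{10}$$

Curve points with $y\in J$ belong to $\psi_{j,0}(B)$. Integrating over horizontal segments gives

$$\operatorname{area}\{z\in B:F_j^rz\notin\psi_{j,0}(B)\cup\psi_{j,1}(B)\}\le Ce^{-cr}.\tag{11}$$

From now on, $n$ and $k$ are those associated with $W$. For $A$ large, a curve that starts at level $k$ with defect $O(\delta_k)$ keeps a defect below $W^{-3}$ through $n$ zooms and any number of steps.

**Lemma 4.** *Let $z$ be uniform in $B$, and let $m\le n$. There is a random time $\tau\le\infty$ such that*

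$$\operatorname{Prob}(\tau>r2^m)\le Ce^{-cr}\qquad(1\le r\le\sqrt W).$$

*When $\tau$ is finite, $F_k^\tau z=\Psi^k_{0^m}(\xi(y),y)$ for a random level-$(k+m)$ curve of defect at most $W^{-3}$. Conditionally on this curve and on $\tau$, the variable $y$ has density at most $C$.*

*Proof.* Condition on the horizontal segment through $z$, and apply $F_k$. Whenever a curve has $|L|>\eta/10$, cut it into pieces with lengths between $\eta/20$ and $\eta/10$. Zoom a piece if $L$ meets $J$, and otherwise take a step. Stop after $m$ zooms. If a piece takes $W$ steps at one level, discard it and set $\tau=\infty$.

By (9), all pieces have length at least $c$, and their preimages shrink geometrically backward along the moves. The logarithmic distortion of a move is at most a constant times the length of the interval plus the defect. The lengths form a geometric series, and the defects sum to at most $n(W+1)W^{-3}$. Distortion is therefore bounded, so the conditional density on every piece is comparable to $1$.

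Let $r_i$ be the number of steps at level $k+i$. By (10), $\operatorname{Prob}(r_i\ge r)\le Ce^{-cr}$ for $r\le W$. For undiscarded points,

$$\tau=1+\sum_{i<m}r_i2^i.$$

If $r_i<r(m-i)/3$ for every $i$, then $\tau\le1+\frac23r2^m$, which is at most $r2^m$ for $r\ge3$. Summing the probabilities of the exceptions proves the lemma. ∎

Below level $k$, curves may fold. We control these levels using area alone.

**Lemma 5.** *For $m\le n$ and $t\ge2^me^{Ck^2}$,*

$$\operatorname{area}\{z\in D:F^tz\notin T_{k+m}\}\le e^{-(\ln W)^3}.$$

*Proof.* Let $\beta=\min(1/2,\min_D|\det DF|)$. Taking a preimage under $F^t$ multiplies area by at most $\beta^{-t}$.

We first show that

$$\operatorname{area}\{z:F^tz\notin T_K\}\le Ce^{-ct}.\tag{12}$$

Let $V$ be a small neighbourhood of the saddle cycles in (R3). The points that remain in $V$ for $r$ steps have area at most $Ce^{-cr}$ [19]. The complement of $V\cup F^{-2^K}(\operatorname{int}T_K)$ is covered by finitely many wandering neighbourhoods. An orbit therefore visits it at most $n_0$ times, for some fixed $n_0$.

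An orbit outside $T_K$ at time $t+2^K$ thus spends all but $n_0$ of its first $t$ steps in runs inside $V$, numbered $0,\dots,n_0$. Put $R_i=tQ^{i-n_0-1}$, with $Q$ large. For large $t$, some run $i$ is longer than $R_i$. The first such run begins by time $n_0+2R_i/Q$. Summing over $i$ and over the starting time bounds the area by

$$Ct\sum_i\beta^{-2R_i/Q}e^{-cR_i}.$$

For $Q$ large this proves (12).

Next, set $M=2(\ln W)^3$. We construct times $t_j\ge2^j+M$ such that the points outside $T_j$ at time $t_j$ have area at most $(j+1)e^{-M}$. By (12), we may take $t_K=CM$.

An orbit in $T_j$ at time $t_j$ lies in $\Psi_{0^j}(B)$ at some time in $[t_j,t_j+2^j)$. By (11) and (5), those which miss $T_{j+1}$ after a further $2^jr$ steps have initial area at most

$$C2^j\beta^{-t_j-2^j}e^{-cr}.$$

This is below $e^{-M}$ for $r=Ct_j$. We may therefore take $t_{j+1}=C2^jt_j$, which gives $t_k\le e^{Ck^2}$.

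Repeat the argument once more, from level $k$ directly to level $k+m$, using Lemma 4 in place of (11). The required value $r=Ct_k$ is less than $\sqrt W$, and the additional time is at most $2^k+r2^{k+m}$. The total exceptional area is at most $(k+2)e^{-M}$. ∎

### 2.5. Relaxation: proof of Theorem 3

**Upper bounds.** Choose the largest $m\le n$ with $2^me^{Ck^2}\le t-2^k$. The hypothesis on $t$ ensures that it exists.

By Lemma 5 and (3), outside an event of probability $Ce^{-(\ln W)^3}$, the orbit lies from time $t$ onward in the sets $E_{u,w}$ with $|u|=k$ and $w\in\mathcal C_m$. Each label $(u,w)$ recurs with period $2^{k+|w|}$. By (6), $E_{u,w}$ meets at most $C(1+W\ell_w)$ squares. Hence

$$W_{occ}\le C2^kZ_0(m)+CNe^{-(\ln W)^3}.$$

The label $(u,w)$ occupies a fraction at most $2^{1-k-|w|}$ of the window $[t,2t)$. Subadditivity and concavity of $p\mapsto p^q$ give, for squares,

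$$\sum_i\bar p_i^{\,q}\le C2^kZ_q(m)+CW^2e^{-q(\ln W)^3}.$$

Merging squares into strips can only decrease this sum. Either $m=n$ or $2^m\ge te^{-Ck^2}$, so Lemma 3 gives both upper bounds.

**A sub-ensemble.** For the lower bounds, keep only the points starting in $\Psi_{0^k}(B)$. The Jacobian of $\Psi_{0^k}$ is at least $C^{-k}$. At the cost of this factor, we may take the initial point to be $\Psi_{0^k}z$ with $z$ uniform in $B$. Write $X_s=\pi F_k^sz$. For $w\in\mathcal C_m$, the intervals $I_w$ are disjoint and have length at least $c/W$.

**Lower bound in (a).** Write $t=2^ks+p(u)$ with $|u|=k$. The position at time $t$ is $\Psi_uF_k^sz$. Choose the largest $m\le n$ with $2^{m+1}\le s$.

Fix $w\in\mathcal C_m$ and put $l=|w|$. Choose $\tau\in[1,2^l]$ with $\tau\equiv s-p(w)\pmod{2^l}$, and write $\tau-1=\sum_{i<l}r_i2^i$ with $r_i\in\{0,1\}$.

Start with the image under $F_k$ of a horizontal segment. At level $j=k+i$, do the following.

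- If $r_i=0$, zoom the part of the curve over $h_{j,1}(U)$.
- If $r_i=1$, take the part over $\xi^{-1}(h_{j,1}(U))$ on the decreasing branch, apply one step, and then zoom.

Each time the result is a curve over all of $U$. The old $y$, as a function of the new $y$, is within $CW^{-3}$ of $h_{j,1}$ or $h_{j,0}$ in $C^1$. As in Lemma 1, the composition has derivative comparable to $\ell_{w'}$ for some word $w'$ of length $l$. By (1), $\ell_{w'}\ge c\sigma^{2l}\ge c\ell_w^2$. These orbits therefore arrive at time $\tau$ with a $y$-density at least $c\ell_w^2$ throughout $U$.

We have $s=\tau+\nu2^l+p(w)$ for an integer $\nu\ge0$. By (3),

$$X_s=\pi\Psi_w^kF_{k+l}^{\nu}(\xi(y),y)\in I_w.\tag{13}$$

In particular, $I_w$ has probability at least $c\ell_w^2\ge cW^{-2}$.

If $W\ell_w>1$, then $l=m<n$, so $\nu\le3$. The function $\pi F_{k+l}^\nu(\xi(y),y)$ is then $C^1$-close to $g^{\nu+1}(y)$, and its range contains $[0,1/2]$. By Lemma 1, $X_s$ covers a subinterval of $I_w$ of length $c\ell_w$, which can be chosen independently of the starting segment. Also $|dX_s/dy|\le C\ell_w$. On this subinterval the density of $X_s$ is thus at least $c\ell_w\ge c/W$.

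Divide the line into intervals of length $1/W$. At least $c(1+W\ell_w)$ of those meeting $I_w$ have probability at least $cW^{-2}$. This follows from the density bound when $W\ell_w$ is large, and from the total mass of $I_w$ otherwise. Each grid interval meets boundedly many $I_w$, so there are at least $cZ_0(m)$ such intervals in all.

Since $N\ge W^2$, each of them contains the value $X_s$ of some sample point with probability at least $C^{-k}$. By Lemma 2, one occupied square accounts for at most $C^k$ of these intervals. Therefore $W_{occ}\ge C^{-k}Z_0(m)$. As $2^m\le t$, Lemma 3 completes (a).

**Lower bound in (b).** It suffices to treat strips. Put $\tilde t=t/2^k$. For each integer $s\in[\tilde t,2\tilde t-1]$, the time $2^k(s+1)-1$ lies in $[t,2t)$. The position at that time is $\Psi_{1^k}F_k^sz$. By (4), its $x$ coordinate is $H(X_s)$, where $H$ is affine with slope of modulus comparable to $\sigma^k$.

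Fix $r_0\ge4$ so that $\operatorname{Prob}(\tau\le r_02^m)\ge1/2$ in Lemma 4. Choose the largest $m\le n$ with $r_02^m\le\tilde t$. On this event the orbit cycles through the pieces $\Psi_w^k(B)$ throughout the window. Hence, for $w\in\mathcal C_m$, the averaged $x$-distribution gives $H(I_w)$ a mass at least $C^{-k}2^{-|w|}$. If $W\ell_w\le1$, this part contributes at least $C^{-k}2^{-q|w|}$ to the sum of $q$th powers.

If $W\ell_w>1$, then $|w|=m<n$ and $\tilde t<2r_02^m$. The first $s\ge\tilde t$ congruent to $\tau+p(w)$ modulo $2^m$ lies in the window. It satisfies (13) with $l=m$ and $0\le\nu\le2r_0$.

Remove from $U$ fixed small neighbourhoods of the finitely many critical points of $g^{2r_0+1}$. By the density bound in Lemma 4, this discards at most half the conditional probability. The remainder consists of boundedly many intervals. On each of them, closeness to $g^{\nu+1}$ and Lemma 1 give $|dX_s/dy|\ge c\ell_w$.

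The averaged distribution therefore dominates a measure on $H(I_w)$ with mass at least $C^{-k}2^{-m}$ and density at most $C^k2^{-m}/\ell_w$. For its strip masses $p_i$,

$$\sum_ip_i^q\ \ge\ \Big(\sum_ip_i\Big)\big(\max_ip_i\big)^{q-1}\ \ge\ C^{-k}2^{-qm}(W\ell_w)^{1-q}.$$

A strip meets at most $C^k$ of the intervals $H(I_w)$. Adding the contributions gives $\sum_i\bar p_i^{\,q}\ge C^{-k}Z_q(m)$. As $2^m\le t$, Lemma 3 completes (b). ∎

## 3. Conclusions

For small dissipation parameter $b$, the sensitivity, the dimensions and the relaxation of the Hénon map at the edge of chaos are all governed by one universal function $P$. Its asymptotic slope gives $q_{sen}$, its level sets give the $D_q$, and its values on $(0,1]$ give the relaxation exponents. The non-rigidity of the attractor affects none of these exponents.

Theorem 3 also accounts for the role of the logistic subspace observed in [8]. Squares and strips obey the same law, so the relevant graining is the number of cells along one axis. The limiting relaxation index depends on the observable, and the value $2.41$ is excluded for both observables treated here.

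Several limitations remain.

- The admissible range of $b$ is not explicit, so we do not certify the particular values simulated in [8]. Non-perturbative renormalization [20] may help to verify (R1)–(R3) there.
- The entropy law concerns a uniform ensemble averaged over $[t,2t)$, whereas [8] fits instantaneous entropies from one initial cell. Our upper bounds also hold for such a cell, since its density is only of order $W^2$. We have not proved the matching lower bound.
- Equation (2) identifies the limit and bounds the graining correction. It does not decide whether some fitting procedure converges at the faster rate $W^{-q_{sen}}$.
- The smoothed Lozi map is not analytic and is not covered.
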